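\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Prescribed curvature on the disc without blow-up analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.} \textit{Let $f>0$ and $j\ge0$ be smooth functions on the
closed unit disc and on its boundary, respectively. We give a short proof of Ruiz's degree
criterion for the existence of a conformal metric with Gauss curvature $f$ and boundary
geodesic curvature $j$. A direct estimate of a logarithmic potential takes the place of
blow-up analysis. The criterion contains parts i) and ii) of the main theorem in Struwe's
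paper on the prescribed curvature flow on the disc. Part iii) of that theorem is false as
stated. We give a counterexample and prove a corrected version.}

\medskip
\noindent\textbf{Keywords.} Conformal geometry, Kazdan-Warner identity, degree theory.

\section{Background and results}

\subsection{Prescribed curvature}
Let $B\subset\R^2$ be the unit disc, with outward normal $\nu_0$, positively oriented unit
tangent $\tau$, and line element $ds_0$ along $\partial B$. The metric $e^{2u}g_{\R^2}$ has
Gauss curvature $f$ and boundary geodesic curvature $j$ precisely when
\begin{equation}\label{P}
  -\Delta u=fe^{2u}\ \hbox{ in }B,\qquad
  \frac{\partial u}{\partial\nu_0}+1=je^u\ \hbox{ on }\partial B.
\end{equation}
This is the counterpart on the disc of Nirenberg's problem on $S^2$. Throughout,
$f\in C^\infty(\bar B)$ is positive, $j\in C^\infty(\partial B)$ is non-negative, and
solutions are understood to be smooth on $\bar B$. We extend $j$ harmonically to $B$ and set
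\begin{equation}\label{J}
  J=j+\sqrt{j^2+f}.
\end{equation}

\subsection{Degree theory and the flow approach}
The case $f\equiv0$ was studied by Chang-Liu \cite{CL} and Gehrig \cite{Ge}, and symmetric
data by Cruz-Bl\'azquez and Ruiz \cite{CR}. The function $J$ comes from the work of Jevnikar
et al.\ \cite{JLMR}, who showed that solutions can only blow up at boundary points where
$\nabla J=0$. Building on their analysis, Ruiz \cite{Ru}, Theorem 1.4, solved \eqref{P}
whenever $\nabla J$ has non-zero degree. He deforms the problem first to the case $j=0$ and
then to nearly constant $f$, where he computes the Leray-Schauder degree from a family of
constrained minimizers. More recently, Li et al.\ \cite{LLLZ}, Theorem 1.6, also using blow-up
analysis, found a solution if $\partial J/\partial\nu_0<0$ at a maximum point of
$J|_{\partial B}$.

Struwe \cite{St} approaches \eqref{P} through a gradient flow. For $f,j>0$ his Theorem 1.1
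asserts that a solution exists if i) $\partial J/\partial\nu_0>0$ on $\partial B$, if ii)
$\partial J/\partial\nu_0<0$ on $\partial B$, or if iii) there are angles
$0\le\phi_1^+<\phi_1^-<\phi_2^+<\phi_2^-<2\pi$ with
\begin{equation}\label{four}
  \frac{\partial J}{\partial\nu_0}(e^{i\phi_l^-})<0<
  \frac{\partial J}{\partial\nu_0}(e^{i\phi_l^+}),\qquad l=1,2.
\end{equation}

\subsection{Main results}
We prove assertions i) and ii) in full. Assertion iii) is false, and we prove it only under an
additional hypothesis.

\begin{theorem}\label{thm1}
Problem \eqref{P} has a solution if
\begin{equation}\label{deg}
  \nabla J\neq0\ \hbox{ on }\partial B\quad\hbox{and}\quad\deg(\nabla J,B,0)\neq0.
\end{equation}
In particular, it has a solution in each of the following cases.

i) $\partial J/\partial\nu_0>0$ on $\partial B$.

ii) $\partial J/\partial\nu_0<0$ on $\partial B$.

iii) Condition \eqref{four} holds, and the product
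$\frac{\partial J}{\partial\tau}\cdot
\frac{\partial}{\partial\tau}\big(\frac{\partial J}{\partial\nu_0}\big)$
is positive at all zeros of $\partial J/\partial\nu_0$ on $\partial B$, or negative at all
of them.
\end{theorem}

The criterion \eqref{deg} is that of Ruiz, whose result also covers $C^2$-data and the case
$f\ge0$, $j>0$. What is new here is the proof. The next result shows that \eqref{four} alone is
not sufficient, and that neither is any other pattern of sign changes of
$\partial J/\partial\nu_0$.

\begin{theorem}\label{thm2}
i) The positive functions $f\equiv1$ and $j(e^{i\phi})=2+\cos\phi+\frac16\cos3\phi$ satisfy
\eqref{four}, but for these data \eqref{P} has no solution.

ii) Let $p\in C^\infty(\partial B)$ take both signs. There are smooth $f,j>0$ such that
$\partial J/\partial\nu_0$ has the same sign as $p$ at every point of $\partial B$ and
\eqref{P} has no solution.
\end{theorem}

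In \cite{St}, assertion iii) is deduced from a retraction of $B$ onto a disconnected subset of
$\partial B$, obtained by following the flow. Already for the gradient flow of $J$, such a map
can be discontinuous when a flow line touches $\partial B$ from the inside. Positivity of the
product in Theorem \ref{thm1}.iii) excludes this kind of contact.

\subsection{Outline}
Following Aubin \cite{Au}, Chang-Yang \cite{CY}, and Chang-Gursky-Yang \cite{CGY}, we separate
a M\"obius parameter from a normalized function, and we remove the resulting multiplier with a
Kazdan-Warner identity. Our multiplier is chosen so that the curvature remains a
\emph{probability measure with center of mass zero}. For such measures Green's formula gives a
uniform bound directly. We can then apply degree theory to both unknowns at once, for the given
$f$ and $j$. This requires neither a Moser-Trudinger inequality nor a study of the linearized
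equation. Apart from elementary facts, we only use Schauder regularity for the Neumann problem
and the basic properties of the Leray-Schauder degree.

Section 2 contains classical identities. In Section 3 we set up the normalized problem and
prove the uniform bound. In Section 4 we study the multiplier and prove both theorems.

\section{Preliminaries}
We write $z=x+iy=re^{i\phi}\in\C\cong\R^2$ and $b\cdot z=\Re(\bar bz)$. The area element is
denoted by $dz$. Constants $C$ depend at most on $f$ and $j$.

\subsection{M\"obius group}
For $a\in B$ let $\Phi_a(z)=\frac{z+a}{1+\bar az}$, and for $a\in\partial B$ let
$\Phi_a\equiv a$. Set $f_a=f\circ\Phi_a$, $j_a=j\circ\Phi_a$. For $a\in B$, a function $u$
solves \eqref{P} if and only if $u\circ\Phi_a+\log|\Phi_a'|$ solves \eqref{P} with data
$f_a,j_a$.

For $a\in\bar B$ and $b\in\C$ the holomorphic vector field
\[
  \xi_{a,b}(z)=b(1+\bar az)-\bar bz(z+a)
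\]
is tangent to $\partial B$. If $a\in B$, then
\begin{equation}\label{eta}
  \eta_{a,b}:=\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}\Phi_{a+\varepsilon b}
  =\frac{\xi_{a,b}}{(1+\bar az)^2}=\frac{\Phi_a'\,\xi_{a,b}}{1-|a|^2}.
\end{equation}
Since $|z+a|\le|1+\bar az|$ on $\bar B$, we have
\begin{equation}\label{etabound}
  \eta_{a,b}(0)=b,\qquad|\eta_{a,b}(z)|\le\frac{2|b|}{|z+a|}.
\end{equation}

\subsection{Green's formula}
Let $\mu=\frac1{2\pi}(F\,dz+h\,ds_0)$ be a probability measure on $\bar B$ with bounded
densities $F,h\ge0$. Its potential
\begin{equation}\label{G}
  G\mu(z)=-\int_{\bar B}\log\big(|z-w|\,|1-z\bar w|\big)\,d\mu(w)
\end{equation}
is the weak solution with zero mean on $\partial B$ of the Neumann problem
\[
  -\Delta v=F\ \hbox{ in }B,\qquad\frac{\partial v}{\partial\nu_0}+1=h\ \hbox{ on }\partial B.
\]
In particular, $G(\frac1{2\pi}ds_0)=0$. By Schauder theory, if $F$ and $h$ are of class
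$C^{n,1/2}$ for some $n\ge0$, then $G\mu\in C^{n+1,1/2}(\bar B)$.

Using $|\log s-\log t|\le C(|s-t|/\min\{s,t\})^{3/4}$ and $|z-w|\le|1-z\bar w|$, together with
the integrability of $|z-w|^{-3/4}$ on $B$ and on $\partial B$, we obtain
\begin{equation}\label{holder}
  \|G\mu\|_{C^{0,3/4}(\bar B)}\le C\big(\|F\|_{L^\infty}+\|h\|_{L^\infty}\big).
\end{equation}
For $|z|=1$ the kernel in \eqref{G} equals
$-2\log|1-\bar zw|=2\Re\sum_{n\ge1}(\bar zw)^n/n$. Hence
\begin{equation}\label{fourier}
  \int_{\partial B}z^n\,G\mu\,ds_0=\frac{2\pi}{n}\int_{\bar B}w^n\,d\mu,\qquad n\ge1.
\end{equation}

\subsection{A Kazdan-Warner identity and spherical caps}
The next two lemmas are known; see \cite{KW} and \cite{JLMR}, Proposition 2.7, for the first,
and \cite{HW} and \cite{JLMR}, Lemma 2.1, for the second. Both follow from one classical
computation, a version of which also appears in \cite{DHP}.

For $u\in C^\infty(\bar B)$ let $K=-e^{-2u}\Delta u$ and
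$k=e^{-u}(\frac{\partial u}{\partial\nu_0}+1)$ be the curvatures of $e^{2u}g_{\R^2}$, and set
\[
  \omega=e^{-u},\qquad Q=u_{zz}-u_z^2=-e^u\omega_{zz}.
\]
Then
\begin{equation}\label{Q}
  Q_{\bar z}=-\tfrac14K_ze^{2u}\ \hbox{ in }B,\qquad
  \Im(z^2Q)=-\tfrac12k_\phi e^u\ \hbox{ on }\partial B.
\end{equation}
The first equation follows from $u_{z\bar z}=-\frac14Ke^{2u}$. For the second, we use
$z\partial_z=\frac12(r\partial_r-i\partial_\phi)$ and $k=\omega-\omega_r$ to find
$\Im(z^2\omega_{zz})=\frac12(\omega_\phi-\omega_{r\phi})=\frac12k_\phi$ on $\partial B$.

\begin{lemma}\label{KWlemma}
For any $\xi=\xi_{a,b}$, with $\xi=iz\,\xi^\tau$ on $\partial B$, we have
\[
  \frac12\int_B\xi\cdot\nabla K\,e^{2u}dz+\int_{\partial B}\xi^\tau k_\phi\,e^uds_0=0.
\]
\end{lemma}

\begin{proof}
Since $\xi$ is holomorphic, Stokes' theorem gives
$\int_B\xi Q_{\bar z}\,dz=\frac i2\int_{\partial B}\xi^\tau z^2Q\,ds_0$. Take real parts and use
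\eqref{Q}, noting that $\xi^\tau$ is real and $2\Re(\xi K_z)=\xi\cdot\nabla K$.
\end{proof}

\begin{lemma}\label{cap}
Suppose that $K>0$ and $k\ge0$ are constant and that $\int_{\partial B}zu\,ds_0=0$. Then $u$ is
radial. With $J_0=k+\sqrt{k^2+K}$, the area $A=\int_Be^{2u}dz$ and the length
$L=\int_{\partial B}e^uds_0$ satisfy
\[
  L=J_0A,\qquad A\sqrt{k^2+K}=2\pi/J_0.
\]
\end{lemma}

\begin{proof}
By \eqref{Q} the function $z^2Q$ is holomorphic in $B$ and real on $\partial B$. It is therefore
constant, and it vanishes at $0$. Thus $\omega_{zz}=0$. This says that the Hessian of $\omega$
is everywhere a multiple of the identity, so $\omega=\alpha+\beta|z|^2+\gamma\cdot z$ with
$\alpha,\beta\in\R$, $\gamma\in\C$. On $\partial B$ the function $u$ then is a strictly
decreasing function of $\gamma\cdot z$, and $\int_{\partial B}(\gamma\cdot z)u\,ds_0=0$ forces
$\gamma=0$. Now $K=4\alpha\beta$ and $k=\alpha-\beta$, whence $\sqrt{k^2+K}=\alpha+\beta$ and
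$J_0=2\alpha$. Finally, $A=\frac{\pi}{\alpha(\alpha+\beta)}$ and $L=\frac{2\pi}{\alpha+\beta}$.
\end{proof}

\section{The normalized problem}

\subsection{Normalization}
Let $H=C^{0,1/2}(\bar B)$. Given $(a,v)\in\bar B\times H$, as in \cite{Ru} we let $u=v+c$,
where $c\in\R$ is the unique constant for which
\begin{equation}\label{sigma}
  \sigma=\frac1{2\pi}\big(f_ae^{2u}dz+j_ae^uds_0\big)
\end{equation}
is a probability measure. Let $m=\int z\,d\sigma\in\bar B$ be its center of mass. We move the
center of mass to the origin by \emph{adding} mass on the opposite side of $\partial B$, setting
\begin{equation}\label{mu}
  \psi(z)=2(|m|-m\cdot z),\qquad\theta=\frac1{1+2|m|},\qquad
  \mu=\theta\Big(\sigma+\frac1{2\pi}\psi\,ds_0\Big).
\end{equation}
On $\partial B$ we have $0\le\psi\le4$, and the measure $\frac1{2\pi}\psi\,ds_0$ has mass $2|m|$
and first moment $-m$. Hence $\mu$ is a probability measure with $\int z\,d\mu=0$. We define
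\[
  T\colon\bar B\times H\to H,\qquad T(a,v)=G\mu.
\]

\begin{lemma}\label{compact}
The maps $(a,v)\mapsto u\in H$ and $T$ are continuous, and $T$ takes bounded sets to
relatively compact sets.
\end{lemma}

\begin{proof}
If $a_l\to a$ in $\bar B$, then $f_{a_l}\to f_a$ and $j_{a_l}\to j_a$ boundedly and pointwise
on $\bar B\setminus\{-a\}$. The number $e^c$ is the positive root of a quadratic equation with
leading coefficient at least $\min f\int_Be^{2v}dz$. Thus $c$ depends continuously on $(a,v)$
and is bounded on bounded sets. Consequently, the densities of $\mu$ depend continuously on
$(a,v)$ in $L^1$ and are uniformly bounded on bounded sets. By \eqref{G} the map $T$ is
continuous into $L^1(B)$. The claims follow from \eqref{holder} and the compactness of the
embedding $C^{0,3/4}(\bar B)\hookrightarrow H$.
\end{proof}

If $v=T(a,v)$, then $u$ satisfies
\begin{equation}\label{Pa}
  -\Delta u=\theta f_ae^{2u}\ \hbox{ in }B,\qquad
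  \frac{\partial u}{\partial\nu_0}+1=\theta(j_ae^u+\psi)\ \hbox{ on }\partial B,
\end{equation}
and $u\in C^\infty(\bar B)$ by repeated use of Schauder theory. Moreover, \eqref{fourier} gives
\begin{equation}\label{modes}
  \int_{\partial B}zu\,ds_0=0,\qquad\int_{\partial B}z^2u\,ds_0=\pi\int w^2d\mu.
\end{equation}
When $m=0$, equation \eqref{Pa} is problem \eqref{P} with data $f_a,j_a$.

\subsection{Uniform bounds}
The following estimate is the main step. A measure with center of mass zero cannot put much
more than half of its mass near one boundary point. As a result $e^u$ decays no faster than
$1/|z-z_0|$ away from a maximum point $z_0$, and a high maximum would force a large area. The
idea of playing such a lower bound against finite area is familiar from \cite{BM} and
\cite{ChenLi}.

\begin{proposition}\label{bound}
There is $C_0>0$ such that $\|v\|_H<C_0$ whenever $v=tT(a,v)$ for some $a\in\bar B$ and
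$0\le t\le1$.
\end{proposition}

\begin{proof}
We have $v=G\mu_t$, where $\mu_t=t\mu+\frac{1-t}{2\pi}ds_0$ is a probability measure with
$\int z\,d\mu_t=0$. Let $M=\max_{\bar B}e^u=e^{u(z_0)}$. The densities of $\mu_t$ are at most
$CM^2$ in $B$ and $C(1+M)$ on $\partial B$. By \eqref{holder} it therefore suffices to bound
$M$, and we may assume that $M\ge1$.

i) For $s>0$ let $D_s=\{w\in\bar B;\ |z_0-w|\le s\}$ and
\[
  N(s)=\mu_t(D_s)+\mu_t\big(\{w\in\bar B;\ |1-z_0\bar w|\le s\}\big).
\]
The second set is contained in $D_s$, so $N(s)\le2\mu_t(D_s)\le2$. We claim that
\begin{equation}\label{N}
  N(s)\le CMs\ \hbox{ for }s\le1/M,\qquad N(s)\le1+\min\{2s,1\}\ \hbox{ for all }s>0.
\end{equation}
The first inequality follows from the bounds for the densities. The second is clear for
$s\ge1/2$. It is also clear for $s<1-|z_0|$, since then the second set in the definition of $N$
is empty. In the remaining case $1-|z_0|\le s<1/2$, consider the function
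$1+w\cdot z_0/|z_0|$. It is non-negative on $\bar B$, has $\mu_t$-integral $1$, and on $D_s$ is
at least $1+|z_0|-s\ge2-2s$. Hence $N(s)\le2\mu_t(D_s)\le\frac1{1-s}\le1+2s$.

ii) Let $z\in\bar B$ and $\rho=|z-z_0|\le2$. By \eqref{G}, the triangle inequality, and the
identity $\log(1+\rho/d)=\int_d^\infty\frac{\rho\,ds}{s(s+\rho)}$, we have
\begin{align*}
  u(z_0)-u(z)&\le\int\Big(\log\big(1+\frac{\rho}{|z_0-w|}\big)
   +\log\big(1+\frac{\rho}{|1-z_0\bar w|}\big)\Big)d\mu_t(w)\\
  &=\int_0^\infty\frac{\rho N(s)}{s(s+\rho)}\,ds.
\end{align*}
By \eqref{N} the last integral is at most
\[
  \int_0^{1/M}CM\,ds+\int_{1/M}^\infty\frac{\rho\,ds}{s(s+\rho)}
  +\int_0^12\,ds+\int_1^\infty\frac{2\,ds}{s^2}=\log(1+M\rho)+C+4.
\]
Thus
\[
  e^{u(z)}\ge\frac{C^{-1}M}{1+M|z-z_0|}\quad\hbox{ for all }z\in\bar B.
\]

iii) The disc $\bar B$ contains a circular sector with vertex $z_0$, radius $1$, and opening
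angle $2\pi/3$. Since $\sigma$ in \eqref{sigma} has mass $1$, it follows that
\[
  \frac{2\pi}{\min f}\ge\int_Be^{2u}dz
  \ge C^{-1}\int_0^1\frac{M^2\rho\,d\rho}{(1+M\rho)^2}\ge C^{-1}(\log M-1).
\]
This bounds $M$.
\end{proof}

\section{The center of mass}

\subsection{Removing the multiplier}
For $(a,v)\in B\times H$, with $u=v+c$ as above, define $\Xi(a,v)\in\R^2$ by
\begin{equation}\label{Xi}
  \Xi(a,v)\cdot b=\frac12\int_B\nabla f(\Phi_a)\cdot\eta_{a,b}\,e^{2u}dz
  +\int_{\partial B}\nabla j(\Phi_a)\cdot\eta_{a,b}\,e^uds_0,\qquad b\in\R^2.
\end{equation}
This is the gradient with respect to $a$, for fixed $u$, of
$\frac12\int_Bf_ae^{2u}dz+\int_{\partial B}j_ae^uds_0$. The map $\Xi$ is continuous, and it is
bounded on bounded sets where $|a|$ stays away from $1$.

\begin{lemma}\label{mzero}
Let $v=T(a,v)$. If $|a|=1$, or if $|a|<1$ and $\Xi(a,v)=0$, then $m=0$, and $u$ solves
\eqref{P} with data $f_a,j_a$.
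\end{lemma}

\begin{proof}
Suppose that $m=|m|e^{i\phi_0}\neq0$, and let $\xi=\xi_{a,m}$. By \eqref{Pa} we may apply Lemma
\ref{KWlemma} with $K=\theta f_a$ and $k=\theta(j_a+\psi e^{-u})$. Dividing by $\theta$ and
integrating by parts, we obtain
\begin{equation}\label{KWa}
  \frac12\int_B\xi\cdot\nabla f_a\,e^{2u}dz+\int_{\partial B}\xi\cdot\nabla j_a\,e^uds_0
  =-\int_{\partial B}\big(\xi^\tau\psi_\phi+(\xi^\tau\psi)_\phi u\big)ds_0.
\end{equation}
The left hand side vanishes. Indeed, for $|a|=1$ the functions $f_a,j_a$ are constant, and for
$|a|<1$ it equals $(1-|a|^2)\,\Xi(a,v)\cdot m$ by \eqref{eta}.

With $\varphi=\phi-\phi_0$ and a real constant $d$, on $\partial B$ we have
\[
  \psi=2|m|(1-\cos\varphi),\qquad\xi^\tau=-2|m|(\sin\varphi+d).
\]
So $-\int_{\partial B}\xi^\tau\psi_\phi\,ds_0=4\pi|m|^2$, and $(\xi^\tau\psi)_\phi$ equals
$4|m|^2\cos2\varphi$ plus a linear combination of $\cos\varphi$ and $\sin\varphi$. By
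\eqref{modes} the right hand side of \eqref{KWa} therefore equals
\[
  4\pi|m|^2\Big(1-\Re\int e^{-2i\phi_0}w^2d\mu\Big)\ge4\pi|m|^2\int(1-|w|^2)\,d\mu.
\]
This is positive, because $\mu$ has a positive density in $B$. The contradiction shows that
$m=0$.
\end{proof}

\subsection{The limit of $\Xi$ at the boundary}

\begin{lemma}\label{limit}
Let $v_l=T(a_l,v_l)$, where $a_l\in B$ and $a_l\to z_0\in\partial B$. Then along a subsequence
\[
  \Xi(a_l,v_l)\to\frac{2\pi\nabla J(z_0)}{J(z_0)}.
\]
\end{lemma}

\begin{proof}
By Proposition \ref{bound} and Lemma \ref{compact}, along a subsequence we have
$v_l\to v=T(z_0,v)$ and $u_l\to u$ in $H$. By Lemma \ref{mzero} the metric $e^{2u}g_{\R^2}$ has
constant curvatures $f(z_0)$ and $j(z_0)$. In view of \eqref{modes}, Lemma \ref{cap} applies
with $J_0=J(z_0)$. In particular, $u$ is radial. Fix $b\in\R^2$ and write
$\eta_l=\eta_{a_l,b}$.

i) By \eqref{etabound} the functions $\eta_l$ are bounded in $L^{3/2}(B)$, while
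$\nabla f(\Phi_{a_l})e^{2u_l}\to\nabla f(z_0)e^{2u}$ in $L^3(B)$ by dominated convergence. Since
$\eta_l$ is holomorphic and $u$ is radial, the mean value property gives
$\int_B\eta_le^{2u}dz=Ab$. Hence
\[
  \int_B\nabla f(\Phi_{a_l})\cdot\eta_l\,e^{2u_l}dz\to A\,\nabla f(z_0)\cdot b.
\]

ii) Since $j\circ\Phi_a$ is harmonic, we have $\int_{\partial B}j\circ\Phi_a\,ds_0=2\pi j(a)$.
Differentiating in $a$, we find
\[
  \int_{\partial B}\nabla j(\Phi_{a_l})\cdot\eta_l\,ds_0=2\pi\nabla j(a_l)\cdot b.
\]
Let $q_l=-a_l/|a_l|$ be the point of $\partial B$ nearest to $-a_l$, so that
$|z-q_l|\le2|z+a_l|$ on $\partial B$. As $u_l\to u$ in $H$ and $u$ is constant on $\partial B$,
we have $|e^{u_l(z)}-e^{u_l(q_l)}|\le\varepsilon_l|z-q_l|^{1/2}$ on $\partial B$, with
$\varepsilon_l\to0$. By \eqref{etabound}, replacing $e^{u_l}$ with the constant $e^{u_l(q_l)}$
in the boundary integral in \eqref{Xi} causes an error of at most
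\[
  C|b|\varepsilon_l\int_{\partial B}|z-q_l|^{-1/2}ds_0\to0.
\]
Since $2\pi e^{u_l(q_l)}\to L$, we conclude that
\[
  \int_{\partial B}\nabla j(\Phi_{a_l})\cdot\eta_l\,e^{u_l}ds_0\to L\,\nabla j(z_0)\cdot b.
\]

iii) Differentiating the equation $J^2-2jJ=f$ gives $\nabla f+2J\nabla j=2\sqrt{j^2+f}\,\nabla J$.
Thus, by Lemma \ref{cap}, with all functions evaluated at $z_0$,
\[
  \Xi(a_l,v_l)\to\frac A2\nabla f+L\nabla j=\frac A2(\nabla f+2J\nabla j)
  =A\sqrt{j^2+f}\,\nabla J=\frac{2\pi\nabla J}{J}.\qedhere
\]
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm1}]
Assume \eqref{deg}. By Lemma \ref{limit} we can fix $r_0<1$ so close to $1$ that
$\nabla J(a)\neq0$ for $r_0\le|a|\le1$ and
\begin{equation}\label{sign}
  \Xi(a,v)\cdot\nabla J(a)>0\quad\hbox{ whenever }|a|=r_0\hbox{ and }v=T(a,v).
\end{equation}
On the closure of $\Omega=B_{r_0}(0)\times\{v\in H;\ \|v\|_H<C_0\}\subset\R^2\times H$ consider
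the two homotopies
\begin{align*}
  (a,v)&\mapsto\big(\nabla J(a),\ v-tT(a,v)\big),&&0\le t\le1,\\
  (a,v)&\mapsto\big((1-s)\nabla J(a)+s\,\Xi(a,v),\ v-T(a,v)\big),&&0\le s\le1.
\end{align*}
The second starts where the first ends. By Lemma \ref{compact} both are compact perturbations of
the identity. They have no zero with $\|v\|_H=C_0$, by Proposition \ref{bound}, and none with
$|a|=r_0$, by the choice of $r_0$ and \eqref{sign}. For $t=0$ we have the map
$(a,v)\mapsto(\nabla J(a),v)$, whose Leray-Schauder degree on $\Omega$ is the Brouwer degree
\[
  \deg(\nabla J,B_{r_0}(0),0)=\deg(\nabla J,B,0)\neq0.
\]
By homotopy invariance of the degree (see \cite{De}, Chapter 2), the map at $s=1$ has a zero
$(a,v)\in\Omega$; that is, $v=T(a,v)$ and $\Xi(a,v)=0$. By Lemma \ref{mzero} problem \eqref{P}
is solvable with data $f_a,j_a$. Since $a\in B$, it is also solvable with data $f,j$.

It remains to check \eqref{deg} in cases i)--iii). On $\partial B$ we have
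$\nabla J=e^{i\phi}(p+iq)$ with $p=\partial J/\partial\nu_0$, $q=\partial J/\partial\tau$. In
each case $p+iq\neq0$, and $\deg(\nabla J,B,0)=1+W$, where $W$ is the winding number of the
curve $p+iq$ around $0$. In cases i) and ii) this curve lies in an open half-plane, so $W=0$.
In case iii) the zeros of $p$ are simple, and by \eqref{four} their number is $2n$ with $n\ge2$.
At each of them the curve crosses the imaginary axis with angular velocity $-p_\phi/q$, and by
hypothesis this always has the same sign. Hence $W=\pm n$ and $1+W\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We apply Lemma \ref{KWlemma} with $\xi=\xi_{0,1}=1-z^2$, for which $\xi^\tau=-2\sin\phi$.

i) The harmonic extension of $j$ is $2+\Re(z+z^3/6)$, so on $\partial B$
\[
  \frac{\partial j}{\partial\nu_0}=\cos\phi\,\big(2\cos^2\phi-\tfrac12\big),\qquad
  j_\phi=-\sin\phi\,\big(2\cos^2\phi+\tfrac12\big).
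\]
As $f$ is constant, $\nabla J$ is a positive multiple of $\nabla j$. Thus \eqref{four} holds with
\[
  (\phi_1^+,\phi_1^-,\phi_2^+,\phi_2^-)=(0,\ 5\pi/12,\ 7\pi/12,\ \pi).
\]
If $u$ were a solution of \eqref{P}, Lemma \ref{KWlemma} would give
\[
  0=\int_{\partial B}\xi^\tau j_\phi\,e^uds_0
  =\int_{\partial B}\sin^2\phi\,(4\cos^2\phi+1)\,e^uds_0>0,
\]
which is impossible.

ii) M\"obius transformations preserve the solvability of \eqref{P} and the sign of normal
derivatives, so we may assume that $p(1)>0>p(-1)$. We take $j\equiv1$; then
$\partial J/\partial\nu_0$ has the sign of $\partial f/\partial\nu_0$. Choose a smooth function
$0\le\chi\le1$ on $\partial B$ which vanishes near $\pm1$ and equals $1$ wherever $xp\le0$.
Extend $\chi(p-x)$ to a function $h\in C^\infty(\bar B)$ which vanishes near $\pm1$ and
satisfies $\partial h/\partial\nu_0=0$. For a large integer $n$ let
\[
  f=2+x+\frac{|z|^{2n}}{2n}\,h>0.
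\]
Then $\partial f/\partial\nu_0=(1-\chi)x+\chi p$ has the same sign as $p$ at every point of
$\partial B$. Moreover,
\[
  \xi\cdot\nabla f=(1-x^2+y^2)+\frac{|z|^{2n}}{2n}\,\xi\cdot\nabla h+x\,|z|^{2n-2}(1-|z|^2)\,h.
\]
The first term is positive on $\bar B\setminus\{\pm1\}$. The other two vanish on a fixed
neighborhood of $\pm1$ and tend to $0$ uniformly as $n\to\infty$. For large $n$ we thus have
$\xi\cdot\nabla f>0$ in $B$, and by Lemma \ref{KWlemma} there is no solution of \eqref{P}.
\end{proof}

\end{document}
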